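# Height, width and stability of the negative-coupling resonance in pump-coupled lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two class-B lasers that modulate each other's pumps with weak couplings of opposite sign have a narrow resonance, at which the known amplitude equation diverges. We resolve this singularity. For small damping we prove that the periodic solutions form one branch, which runs from the Hopf bifurcation over a peak of finite height. The height is the unique root of a scalar equation and depends on a single ratio of parameters. We also find the width and shape of the peak. Its summit is stable for identical lasers, while for unequal damping one whole flank is unstable. The height formula extends to trees of lasers and to delayed coupling.

## 1. Introduction

Carr, Taylor and Schwartz [1], motivated by the experiments in [3], studied two lasers in which the intensity fluctuations of each drive the pump of the other. For weak couplings of opposite sign they found a Hopf bifurcation, followed by a narrow resonance in which both lasers pulsate. Their amplitude equation locates the resonance but diverges there. They left open the height of the peak, the dependence of the amplitude on the coupling inside it, and an explicit description for three or more lasers. The same singularity occurs with delayed coupling [2], where computed branches form loops that the amplitude equation does not capture. We know of no later analysis of the peak.

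Here we determine the peak, with proofs. Its height is set by the largest rate at which a pulsating laser can feed energy to an identical, phase-shifted one. The key step is to show that this rate, relative to the losses, decreases strictly with the amplitude.

We use the scaled rate equations of [1] without detuning, as in the bifurcation equation there. Let $x_j$ and $y_j=e^{u_j}-1$ be the deviations of the inversion and the intensity of laser $j$. Then

$$\dot u_j=x_j,\qquad \dot x_j=-y_j+\epsilon f_j, \tag{1}$$

$$f_1=-x_1(a_1+by_1)+d_2y_2,\qquad f_2=-x_2(a_2+by_2)+d_1y_1 .$$

Here $0<\epsilon\ll1$, and the coupling constants are $\delta_j=\epsilon d_j$. We fix $d_1>0$ and vary $d_2<0$. The physical parameters satisfy $0\le b<\min(a_1,a_2)$, which we assume. We write $\bar a=(a_1+a_2)/2$.

At $\epsilon=0$ each laser is a Toda oscillator [4]. Solvability conditions on its orbits have been used for modulated lasers [5] and coupled lasers [6]; they belong to the Melnikov theory of coupled oscillators [7]. In the appendix of [1] they are evaluated on a sawtooth approximation, which recovers the location of the resonance. We evaluate them on the exact orbits and continue to the next order.

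Section 2 describes the branch and states the main result. Section 3 proves it and treats larger networks and delay. Section 4 concerns stability, and Sec. 5 discusses the results. The properties of a single laser that we need are proved in the Appendix.

## 2. The periodic branch for negative coupling

The steady state has the characteristic equation $(\lambda^2+\epsilon a_1\lambda+1)(\lambda^2+\epsilon a_2\lambda+1)=\epsilon^2d_1d_2$, with a Hopf point at $d_{2H}=-a_1a_2/d_1$. According to [1], the amplitude $r$ of $x_2$ then obeys

$$\Delta_2^2r^4=-144\epsilon^2\Delta_1,\qquad \Delta_1=\Big(1+\frac{d_1d_2}{a_1a_2}\Big)(a_1+a_2)^2,\qquad \Delta_2=1+\frac{a_2d_2}{a_1d_1}. \tag{2}$$

This is singular at $d_{2S}=-a_1\kappa$, where $\kappa=d_1/a_2$. The singularity lies beyond the Hopf point when $\kappa>1$, which we assume.

At $\epsilon=0$ a laser conserves $H=x^2/2+V(u)$, with $V=e^u-1-u$. On the orbit $H=r^2/2$ the maximum of $x$ is $r$. Let $T(r)=2\pi/\omega$ be its period. We write the orbit as $(U,X,Y)(\theta;r)$, where $\theta=\omega t$ and the pulse is at $\theta=0$. With $\langle\cdot\rangle$ denoting the average over a period, define

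$$C(r,\psi)=\langle X(\theta)X(\theta+\psi)\rangle,\qquad C_0=C(r,0),\qquad \sigma(r,\psi)=\frac{\langle X(\theta)Y(\theta+\psi)\rangle}{C_0}.$$

We also set $A=TC_0$, $S=A\sigma=-2\pi C_\psi$ and $\gamma=rT'/T$. Derivatives with respect to $r$, $T$ or $\omega$ are taken at fixed $\psi$.

**Lemma 1.** For $r>0$ the following hold.

(a) $0<\gamma<1$, $A'=rT$, and $2r<T\le2r+2\pi$.

(b) $\sigma$ is odd in $\psi$. On $0<\psi<\pi$ we have $\sigma>0$ and $\sigma_{\psi\psi}<0$.

(c) $TS_T>2S$ on $0<\psi<\pi$.

(d) The function $\Gamma(r)=\max_\psi\sigma$ satisfies $-rA'/A<r\Gamma'/\Gamma<0$.

(e) $C_0>r^2/3$ and $3/(r+3\pi/2)<\Gamma<3/r$.

(f) $T$, $C$ and $\sigma$ are analytic in $r^2$ at $r=0$, with $T=2\pi(1+r^2/24)+O(r^4)$ and

$$\sigma=\Big(1-\frac{5r^2}{72}\Big)\sin\psi+\frac{r^2}{18}\sin2\psi+O(r^4).$$

Thus $\Gamma$ falls strictly from 1 to 0, and there is a unique $r_*$ with

$$\Gamma(r_*)=a_2/d_1. \tag{3}$$

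The set $\{\sigma=1/\kappa,\ r>0\}$ is a smooth curve in the $(r,\psi)$ plane, which we call the *arch*. Its summit is at $r=r_*$. Its feet are at $r=0$, with $\psi=\pi-\psi_0$ and $\psi=\psi_0=\arcsin(1/\kappa)$. We call the part with $\sigma_\psi<0$ the *rising flank* and the part with $\sigma_\psi>0$ the *falling flank*.

A periodic solution is *1:1* if each pair $(u_j,x_j)$ circles the origin once per period.

**Theorem 1.** Let $\kappa>1$, fix a sufficiently large $M$, and let $\epsilon$ be sufficiently small.

(i) Up to time shifts, the 1:1 solutions whose period, amplitudes and $|d_2|$ are at most $M$ form a single smooth arc. It starts at the Hopf point, follows Eq. (2) toward $d_{2S}$, climbs the rising flank, descends the falling flank, and rejoins Eq. (2).

(ii) The largest value of $x_1$ or $x_2$ on the arc is $r_*+O(\epsilon)$. Moreover

$$3\kappa-\tfrac{3\pi}{2}<r_*<3\kappa,\qquad r_*^2\sim\tfrac{72}{5}(1-1/\kappa)\quad\text{as }\kappa\to1 .$$

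(iii) On compact parts of the arch, $u_1=U(\theta+\psi;r)+O(\epsilon)$, $u_2=U(\theta;r)+O(\epsilon)$, and

$$d_2=d_{2S}\,[1+\epsilon\kappa N(r,\psi)]+O(\epsilon^2),\qquad N=\frac{\bar a\,TC_T-2b\,(C+\omega^2C_{\psi\psi})}{C_0}. \tag{4}$$

The limiting height therefore does not depend on $a_1$ or $b$. In the original coupling constant $\delta_2$, the peak has width $O(\epsilon^2)$.

## 3. The resonance peak

### 3.1. Two lasers

We prove parts (i) and (ii) with a return map that is regular at both small and large amplitude. Put $(u_j,x_j)=(U,X)(\theta_j;r_j)$, so that

$$\dot r_j=\epsilon x_jf_j/r_j,\qquad \dot\theta_j=\omega(r_j)+\epsilon f_j\,\partial\theta_j/\partial x_j .$$

The functions $x_j/r_j$, $y_j/r_j$ and $r_j\,\partial\theta_j/\partial x_j$ are analytic through $r_j=0$ (Sec. A.1). Set $r_2=r$, $r_1=\rho r$ and $\psi=\theta_1-\theta_2$. The equations are then analytic for $r\ge0$ and $\rho>0$, and at $r=0$ they are the linearization of (1).

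For the solutions in (i), $\rho$ stays away from $0$ and $\infty$. To see this, let laser $j$ attain the largest amplitude $R$, and let $k$ be the other laser. Both amplitudes vary by $O(\epsilon R)$ over a period, so $\langle x_j^2\rangle\ge cR^2$. The energy balance $\langle x_jf_j\rangle=0$ gives $(a_j-b)\langle x_j^2\rangle\le|d_k|\langle|x_jy_k|\rangle$. Hence $r_k\ge c'R$.

As $\theta_2$ goes from $0$ to $2\pi$, let $\ln r_1$, $\ln r_2$ and $\psi$ change by $\epsilon F_1$, $\epsilon F_2$ and $F_3$. The $F_i$ are analytic in $(r,\rho,\psi,d_2,\epsilon)$, and the 1:1 solutions are their common zeros with $r>0$. At $\epsilon=0$ we have $F_3=2\pi[T(r)/T(\rho r)-1]$. By Lemma 1(a) and (f),

$$F_3=r^2(1-\rho)W+\epsilon G,\qquad W(r,\rho)>0,\qquad W(0,\rho)=\frac{\pi}{12}(1+\rho), \tag{5}$$

with $W$ and $G$ analytic.

At $\epsilon=r=0$ we average over $y_j=r_j\cos\theta_j$, $x_j=-r_j\sin\theta_j$ and obtain

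$$F_1=-\pi\Big(a_1+\frac{d_2}{\rho}\sin\psi\Big),\qquad F_2=\pi(d_1\rho\sin\psi-a_2),\qquad G=\pi\Big(d_1\rho-\frac{d_2}{\rho}\Big)\cos\psi. \tag{6}$$

At $\epsilon=0$ and $\rho=1$ we use $\langle X^2Y\rangle=0$ and obtain

$$F_1=-h(a_1+d_2\sigma),\qquad F_2=h(d_1\sigma-a_2),\qquad h=A/r^2. \tag{7}$$

By compactness, as $\epsilon\to0$ all zeros approach one of two curves. The first is the arch, with $\rho=1$ and $d_2=d_{2S}$. The second is

$$r=0,\qquad \rho=\frac1{\kappa\sin\psi},\qquad d_2=\frac{d_{2H}}{\sin^2\psi},\qquad 0<\psi<\pi. \tag{8}$$

The two curves meet only at the feet. We examine three kinds of neighborhood.

*Near the arch, away from the feet.* We solve $F_3=0$ for $\rho$, then $F_2=0$ for $r$ or $\psi$, then $F_1=0$ for $d_2$. The Jacobian is triangular. It is invertible because $\sigma_\psi\ne0$ on the flanks and $\sigma_r=\Gamma'\neq0$ at the summit. The zeros thus form a unique curve, analytic in $\epsilon$ and within $O(\epsilon)$ of the arch.

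*Near the curve (8), away from the feet.* Equation (5) forces $r=\sqrt\epsilon\,s$ with $s$ bounded. We divide $F_3$ by $\epsilon$ and let $\sqrt\epsilon\to0$. The limiting equations give the values of $\rho$ and $d_2$ in (8), together with

$$s^2=\frac{12(a_1+a_2)\cot\psi}{\rho^2-1}.$$

This is Eq. (2). It has solutions exactly for $\pi/2\le\psi<\pi-\psi_0$ and for $0<\psi<\psi_0$. The solution curve is regular, including at the Hopf point $s=0$, $\psi=\pi/2$, where $\cot\psi$ has a simple zero. It therefore persists uniquely.

*Near a foot.* Since $\cos\psi\neq0$, Eq. (6) lets us solve $F_1=F_2=0$ for $\psi$ and $d_2$. There remains $r^2(\rho-1)=\epsilon G/W$, where $G/W$ is smooth, nonzero, and has the sign of $\cos\psi$. So $\rho-1$ has that sign, and

$$2\ln r+\ln|\rho-1|-\ln|G/W|=\ln\epsilon .$$

In a small box $r\le r_0$, $|\rho-1|\le\eta_0$, the left side increases strictly with both $\ln r$ and $\ln|\rho-1|$. The zeros in the box thus form one arc, from the side $|\rho-1|=\eta_0$ to the side $r=r_0$.

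At the foot $\pi-\psi_0$ we have $\rho<1$, so this arc joins the rising flank to the piece that comes from the Hopf point. At the foot $\psi_0$ it joins the falling flank to the piece with $\psi<\psi_0$. This proves (i). Part (ii) follows from the $O(\epsilon)$ estimate near the summit and Lemma 1(e) and (f). ∎

### 3.2. Width and shape

To prove (iii), we use three exact identities for periodic solutions. They come from averaging the time derivatives of $H_j$, $x_j^3$ and $x_1x_2$, using $x_jy_j=dV(u_j)/dt$:

$$\langle x_jf_j\rangle=0,\qquad \langle x_j^2y_j\rangle=\epsilon\langle x_j^2f_j\rangle,$$

$$\langle x_1y_2+x_2y_1\rangle=-\epsilon\langle x_1x_2(a_1+a_2+by_1+by_2)\rangle .$$

Substituting the last two into $d_1\langle x_1f_1\rangle+d_2\langle x_2f_2\rangle=0$ gives

$$d_1a_1\langle x_1^2\rangle+d_2a_2\langle x_2^2\rangle=-\epsilon\big[d_1d_2\langle x_1x_2(a_1+a_2+by_1+by_2)\rangle+bd_1\langle x_1^2f_1\rangle+bd_2\langle x_2^2f_2\rangle\big]. \tag{9}$$

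We evaluate the bracket on the unperturbed orbits. There $x_jy_j=\dot y_j-x_j$ and $\dot x_j=-y_j$. Integration by parts gives, for $k\neq j$,

$$\langle x_1x_2y_j\rangle=\langle y_1y_2\rangle-C=-(C+\omega^2C_{\psi\psi})=:Q,\qquad \langle x_j^2y_k\rangle=-2Q .$$

The averages of $X^3$ and $X^3Y$ vanish by parity. The bracket is therefore $2d_1d_2(\bar aC-bQ)+O(\epsilon)$.

For the left side of (9), let $\omega$ be the exact frequency and let $U$ be the orbit with that frequency. Write $u_j=U_j+\epsilon v_j+O(\epsilon^2)$, where $U_j$ is the appropriate shift of $U$. With $L_j=\omega^2\partial_\theta^2+e^{U_j}$, we have $L_jv_j=f_j$ to leading order. Differentiating the unperturbed equation in $\omega$ gives $L_j\partial_\omega U_j=-2\omega U_j''$. Since $L_j$ is symmetric, up to $O(\epsilon^2)$,

$$\langle x_j^2\rangle=C_0-2\epsilon\omega^2\langle U_j''v_j\rangle=C_0+\epsilon\omega\langle f_j\,\partial_\omega U_j\rangle .$$

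The damping part of $f_j$ drops out by parity. In the coupling part $y_k=-\omega^2U_k''$, so

$$\langle y_k\,\partial_\omega U_j\rangle=\omega^2\langle U_k'\,\partial_\omega U_j'\rangle=\tfrac12\omega^2\,\partial_\omega(C/\omega^2).$$

Hence $\langle x_j^2\rangle=C_0-\epsilon d_k(\tfrac12TC_T+C)+O(\epsilon^2)$, and (9) becomes

$$(d_1a_1+d_2a_2)\,C_0=\epsilon d_1d_2\,(\bar aTC_T+2bQ)+O(\epsilon^2).$$

This is Eq. (4). ∎

Lemma 1(f) gives

$$N=24\bar a\,r^{-2}\cos\psi+N_1, \tag{10}$$

where $N_1$ is analytic in $(r^2,\psi)$. When $\nu=1-1/\kappa$ is small, the arch is

$$\tfrac5{72}r^2+\tfrac12\cos^2\psi=\nu+O(\nu^{3/2}). \tag{11}$$

We eliminate $\psi$ using $\Delta_2=-\epsilon\kappa N+O(\epsilon^2)$. To leading order in $\nu$, the peak then has the closed form

$$\Delta_2^2r^4+20\epsilon^2(a_1+a_2)^2r^2=-144\epsilon^2\Delta_1 .$$

The second term removes the singularity of Eq. (2). This is the correction sought in [1] for a resonance close to the Hopf point.

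### 3.3. Three or more lasers, and delay

Now take any number of lasers, with fixed delays $\tau_{jk}\ge0$ and

$$f_j=-x_j(a_j+by_j)+\sum_{k\ne j}d_{jk}\,y_k(t-\tau_{jk}).$$

We seek 1:1 solutions in which a set $\mathcal S$ of $n$ lasers pulsates with amplitude $r>0$ and phases $\theta_j$, while the others have amplitude $O(\epsilon)$. If there are other lasers, we assume $T(r)\notin2\pi\mathbb N$. As $\epsilon\to0$, the energy balances $\langle x_jf_j\rangle=0$ require

$$a_j=\sum_{k\in\mathcal S,\,k\neq j}d_{jk}\,\sigma(r,\theta_k-\theta_j-\omega\tau_{jk}),\qquad j\in\mathcal S. \tag{12}$$

Call a solution of (12) *regular* if the Jacobian is invertible with respect to some $n$ of the following variables: $r$, the phase differences and the coupling constants.

Each regular solution continues to an exact periodic solution, with an $O(\epsilon)$ change in those variables. To see this, put $u_j=U_j+\epsilon v_j$, with $U_j=0$ for $j\notin\mathcal S$. Then $L_jv_j=f_j+O(\epsilon)$, where $L_j$ maps $2\pi$-periodic $C^2$ functions to $C^0$ functions.

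For $j\notin\mathcal S$ the operator $L_j$ is invertible. For $j\in\mathcal S$ its kernel is spanned by $U_j'$, because $T'\ne0$ makes the second homogeneous solution grow linearly. Shifts are $C^1$ maps from $C^2\times\mathbb R$ to $C^0$. The implicit function theorem thus determines the $v_j$, with $v_j\perp U_j'$, from the equations projected onto the ranges. The remaining equations are a $C^1$ perturbation of (12) of size $O(\epsilon)$, and a second application of the theorem solves them.

Suppose first that there is no delay, and that the couplings within $\mathcal S$ form a tree with $d_{jk}d_{kj}\ne0$ on each edge. As for Lotka–Volterra systems on trees [10], there are nonzero weights with $\mu_jd_{jk}=\mu_kd_{kj}$. Let $\mathcal S_{jk}$ be the part of the tree that contains $j$ after the edge $\{j,k\}$ is cut. Define the *loads*

$$q_{jk}=\frac1{\mu_jd_{jk}}\sum_{i\in\mathcal S_{jk}}\mu_ia_i,\qquad q=\max|q_{jk}| .$$

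**Theorem 2.**

(i) For a tree, Eqs. (12) have a solution if and only if $\sum_{\mathcal S}\mu_ja_j=0$ and $q<1$. There are then exactly $2^{n-1}$ phase patterns for each $r<\Gamma^{-1}(q)$, and none for $r>\Gamma^{-1}(q)$. If a coupling constant moves $\sum\mu_ja_j$ through zero with nonzero slope, all these patterns are regular. So are those at $r=\Gamma^{-1}(q)$, provided one edge alone has load $q$.

(ii) Consider two lasers with $\kappa=|d_1|/a_2>1$ and round-trip delay $\tau$. The solutions of (12) are parametrized by the same arch $\sigma(r,\chi)=1/\kappa$, with

$$d_2=\mp\,\frac{a_1}{\sigma(r,\chi\pm\omega\tau)}, \tag{13}$$

where the upper signs apply for $d_1>0$. Every point at which the denominator is nonzero is regular.

*Proof.* (i) Multiply (12) by $\mu_j$ and sum over $\mathcal S$, or over $\mathcal S_{jk}$. The internal edges cancel because $\sigma$ is odd. So (12) is equivalent to $\sum\mu_ja_j=0$ together with one equation $\sigma(r,\theta_k-\theta_j)=q_{jk}$ for each edge.

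The phase differences along the edges are independent. By Lemma 1(b), each edge equation has two simple roots when $\Gamma(r)>|q_{jk}|$, and none when $\Gamma(r)<|q_{jk}|$. The Jacobian is triangular. At the top we replace the phase of the most loaded edge by $r$ and use $\Gamma'\ne0$.

(ii) Put $\chi=\pm(\theta_1-\theta_2-\omega\tau_{21})$. The equation for laser 2 defines the arch, and the equation for laser 1 is (13). The Jacobian with respect to $d_2$ and one of $r,\chi$ is triangular and invertible. ∎

In the three-laser example of [1], the choice $\mathcal S=\{1,2\}$ gives $d_2=-3$. This is where those authors observed a peak in which laser 3 stays small.

With delay, the height is again $r_*$, unless the denominator of (13) vanishes at the summit. If $\tau$ is an odd multiple of $\pi$, both feet have $d_2=a_1d_1/a_2$. When the denominator has no zero, (13) then traces a closed loop in the $(d_2,r)$ plane, independent of $\epsilon$. This is consistent with the loops computed in [2].

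## 4. Stability

We return to two lasers without delay. Let $\ell=\ln r$, and define

$$N'=\sigma_\ell N_\psi-\sigma_\psi N_\ell .$$

This is the derivative of $N$ along the arch, directed away from the Hopf point. Thus $N'>0$ means that $|d_2|$ increases along the branch. "Stable" will mean orbitally asymptotically stable.

**Theorem 3.** Fix a point of the arch and let $\epsilon$ be sufficiently small.

(i) $N'>0$ near the summit and near both feet. If $\kappa$ is close enough to 1, then $N'>0$ on the whole arch.

(ii) If $a_1>a_2$, every point of the rising flank is unstable. If $a_1<a_2$, every point of the falling flank is unstable. In either case the other flank is stable where $N'>0$ and unstable where $N'<0$.

(iii) If $a_1=a_2$, a neighborhood of the summit is stable. If also $\kappa$ is close enough to 1, the whole arch is stable.

*Proof.* (i) By Lemma 1(b) and (c),

$$2\pi C_0N_\psi=-\bar aTS_T+2b(S+\omega^2S_{\psi\psi})<-2(\bar a-b)S<0 .$$

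At the summit $\sigma_\psi=0$ and $\sigma_\ell<0$, so $N'>0$. Near a foot, (10) gives $N'=48\bar a r^{-2}\cos^2\psi+O(1)$. For small $\nu$, Eqs. (10), (11) and Lemma 1(f) give

$$N'=\bar a\Big(\tfrac{10}3+48r^{-2}\cos^2\psi\Big)+O(\sqrt\nu)>0 .$$

(ii) Let $I+\mathsf J$ be the linearized return map in the coordinates $(\ell,\eta,\psi)$, where $\eta=\ln\rho=O(\epsilon)$. By (5) and (7),

$$\mathsf J=\begin{pmatrix}\epsilon hd_1\sigma_\ell&O(\epsilon)&\epsilon hd_1\sigma_\psi\\ -\epsilon h(d_1+d_2)\sigma_\ell&O(\epsilon)&-\epsilon h(d_1+d_2)\sigma_\psi\\ O(\epsilon)&-2\pi\gamma+O(\epsilon)&O(\epsilon)\end{pmatrix}+O(\epsilon^2).$$

Since $d_1+d_2=\kappa(a_2-a_1)+O(\epsilon)$, the sum of the principal $2\times2$ minors is

$$\epsilon m+O(\epsilon^2),\qquad m=2\pi\gamma h\kappa(a_1-a_2)\sigma_\psi .$$

To find the determinant, we differentiate the fixed-point equation along the branch. The tangent has $(\ell',\psi')=(-\sigma_\psi,\sigma_\ell)+O(\epsilon)$, and (4) gives $d_2'=-\epsilon a_1\kappa^2N'+O(\epsilon^2)$. The derivative of the map with respect to $d_2$ is the column $\big(O(\epsilon^2),\,-\epsilon h\sigma+O(\epsilon^2),\,O(\epsilon)\big)$. Cramer's rule, applied to whichever of $\ell',\psi'$ is nonzero, gives

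$$\det\mathsf J=-2\pi\gamma h^2a_1a_2\kappa^2N'\epsilon^3+O(\epsilon^4). \tag{14}$$

Averaging (1) gives $\langle y_j\rangle=\epsilon d_k\langle y_k\rangle$, so $\langle y_j\rangle=0$. Liouville's formula, with $T$ the exact period, then yields

$$\det(I+\mathsf J)=e^{-\epsilon(a_1+a_2)T}. \tag{15}$$

Suppose $m\ne0$. Since $\operatorname{tr}\mathsf J=O(\epsilon)$, the eigenvalues of $\mathsf J$ are

$$\lambda_\pm=\pm\sqrt{-\epsilon m}\,(1+o(1)),\qquad \lambda_3=\frac{\det\mathsf J}{\epsilon m}(1+o(1))=O(\epsilon^2).$$

If $m<0$, one multiplier exceeds 1. If $m>0$, the $\lambda_\pm$ are complex conjugates, and (15) forces $|1+\lambda_\pm|<1$. The sign of $\lambda_3$ is then that of $-N'$, by (14).

(iii) Let $a_1=a_2=a$, so that $d_1+d_2=O(\epsilon)$. In the coordinates $(\ell,\xi,\psi)$ with $\eta=\epsilon\xi$, the matrix becomes $\epsilon\mathsf B+O(\epsilon^2)$. The first row of $\mathsf B$ is $(hd_1\sigma_\ell,\,0,\,hd_1\sigma_\psi)$, and (15) gives $\operatorname{tr}\mathsf B=-2aT$.

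At the summit, one eigenvalue of $\mathsf B$ is therefore $ha\,r\Gamma'/\Gamma$. By Lemma 1(a) and (d), it lies in $(-aT,0)$. The other two have a negative sum. Their product is positive, because $\det\mathsf B<0$ by (14) and (i). All three thus have negative real part, and this persists near the summit.

For small $\nu$, both $r$ and $\cos\psi$ are $O(\sqrt\nu)$ on the arch. By (5) and (10), $\xi$ and $N$ are $O(\sqrt\nu/r^2)$. The function $\partial_\psi(F_1-F_2)$ is analytic and vanishes when $\epsilon=\eta=d_1+d_2=0$, so $\mathsf B_{\xi\psi}=O(\sqrt\nu/r^2)$. From (5)–(7) we also have:

- $\mathsf B_{\psi\xi}=O(r^2)$;
- $\mathsf B_{\ell\ell}$, $\mathsf B_{\ell\psi}$ and $\mathsf B_{\psi\ell}$ are $O(\sqrt\nu)$;
- $\mathsf B_{\xi\xi}$ and $\mathsf B_{\psi\psi}$ equal $-2\pi a+O(\sqrt\nu)$.

The characteristic polynomial is thus $\lambda^3+2aT\lambda^2+[4\pi^2a^2+O(\sqrt\nu)]\lambda+c_0$. By (14) and (i), $0<c_0=O(\nu)$. The Routh–Hurwitz conditions hold on the whole arch. ∎

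## 5. Discussion

The pole of Eq. (2) is the small-amplitude trace of an arch of pulsating solutions. Along the arch the phase lag adjusts so that the energy transferred balances the losses. The amplitude stops growing when even the best lag can only just supply enough energy. This gives Eq. (3), and in a tree the most loaded edge plays the same role.

The peak is close to the largest amplitude that laser 2 can reach at any locking ratio. Since $\langle y_1\rangle=0$ and $1+y_1>0$, every periodic solution satisfies

$$\langle x_2^2(a_2+by_2)\rangle=d_1\langle x_2(1+y_1)\rangle\le d_1\max x_2 .$$

For bounded periods and amplitudes, the limit $\epsilon\to0$ gives $a_2C_0\le d_1r$. Hence $r<3\kappa$ by Lemma 1(e). The resonance comes within $3\pi/2$ of this bound.

Theorem 3 shows that the stability reported in [1] for the bifurcating solutions does not extend over the whole peak unless the dampings are equal.

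Several questions remain open. We give no explicit bound on how small $\epsilon$ must be. For general $\kappa$, we have not proved that $N'>0$ everywhere, or that identical lasers are stable along the whole of both flanks. We have not identified the attractor that replaces an unstable flank. Nor have we treated stability for networks or with delay.

## Appendix A. Pulsating solutions of a single laser

We prove Lemma 1. The monotonicity of the period is known for systems of this type [8]; we include a short proof because we need the formulas.

### A.1. The period

Let $w=\operatorname{sgn}(u)\sqrt{2V(u)}$, an analytic coordinate, and let $p(w)=du/dw=w/y>0$. With $w=r\cos\vartheta$ and $x=-r\sin\vartheta$, the unperturbed flow is $dt=p(w)\,d\vartheta$. Thus

$$T=\int_0^{2\pi}p(r\cos s)\,ds,\qquad \theta=\omega\int_0^\vartheta p(r\cos s)\,ds .$$

These formulas give the analyticity used in Sec. 3.1. The points $(r,\theta)$ and $(-r,\theta+\pi)$ coincide, so $T$, $C$ and $\sigma$ are even in $r$.

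Differentiating $T$ gives $\gamma=\langle g(Y)\rangle$, where

$$g=\frac{wp'}{p}=1-\frac{2(1+y)V}{y^2}=-1+2\int_0^1\frac{1-s}{1+sy}\,ds .$$

As a function of $y>-1$, $g$ is strictly decreasing and strictly convex, with $g(0)=0$ and $g<1$. Since $\langle Y\rangle=0$, Jensen's inequality gives $0<\gamma<1$. Also $A=\oint x\,du$ is the area inside the orbit, so $A'=rT$.

We have $2V\le y^2$ for $y\ge0$, and $2V\le y^2/(1+y)^2$ for $y<0$. With $w_-=\max(-w,0)$, it follows that

$$w_-<p\le1+w_- . \tag{A1}$$

Integrating gives $2r<T\le2r+2\pi$, which completes (a).

For (f), the expansion $g=-y/3+y^2/6+\cdots$ gives $\gamma=r^2/12+O(r^4)$. Put $Z=-X=\sum c_n\sin n\theta$. Expanding the equation of motion gives $Z=r\sin\theta+\frac{r^2}6\sin2\theta+O(r^3)$. Substitution into $\sigma=\omega\sum nc_n^2\sin n\psi\big/\sum c_n^2$ gives (f).

### A.2. Dependence on the phase

We now use the time $t$ and the lag $\phi=\psi/\omega$. The function $Z$ is odd and positive on $(0,T/2)$. Its derivative $Y$ is even and strictly decreasing on $(0,T/2)$, with one zero $t_0$ there. Define

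$$D(t,\phi)=Y(t-\phi)-Y(t+\phi).$$

This is odd in each argument. It is positive for $0<t,\phi<T/2$, because $t-\phi$ is closer than $t+\phi$ to a multiple of $T$. Therefore

$$S=\int_0^{T/2}ZD\,dt>0,\qquad S_\phi=\int_0^TY(t)Y(t-\phi)\,dt,\qquad S_{\phi\phi}=\int_0^{T/2}\dot YD\,dt<0 .$$

This proves (b).

### A.3. Dependence on the amplitude

Let $P(t)=\int_0^t[g(Y)-\gamma]\,dt'$. It vanishes at $0$ and $T/2$ and is strictly convex between them, so $P<0$ there. Differentiating the formula for $\theta$ gives $r\,\partial_r\vartheta=-P\dot\vartheta$ at fixed $\theta$. Since $Z=r\sin\vartheta$, we obtain $r\,\partial_rZ=Z-YP$. The function $S=\int_0^{2\pi}Z(\theta)Z'(\theta-\psi)\,d\theta$ is quadratic in $Z$, so

$$rS_r=2\int_0^{T/2}(Z-YP)D\,dt. \tag{A2}$$

We claim that $YP<(1-\gamma)Z$ on $(0,T/2)$. This is clear where $Y\ge0$. Where $Y<0$,

$$YP=|Y(t)|\int_t^{T/2}(g-\gamma)\,dt'\le(1-\gamma)|Y(t)|\Big(\frac T2-t\Big)<(1-\gamma)Z(t),$$

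because $Z(t)=\int_t^{T/2}|Y|\,dt'$ and $|Y|$ is increasing there. Hence $rS_r>2\gamma S$. This is (c), and it implies the lower bound in (d).

For the upper bound, let $\phi$ be the maximizing lag and $S_*=A\Gamma$ the maximum of $S$. We first show that

$$\int_0^{T/2}ZYD\,dt=\int_0^TZ(t)Y(t)Y(t-\phi)\,dt<0. \tag{A3}$$

For $|z|<r$, let $t_+\in(-t_0,t_0)$ and $t_-\in(t_0,T-t_0)$ be the two times at which $Z=z$. Write $t_\pm=\bar t\mp\delta$, where $0<\delta<T/2$. Set

$$\Phi(z)=Y(t_+-\phi)-Y(t_--\phi)=D(\bar t-\phi,\delta).$$

Since $Y\,dt=dz$, the integral in (A3) equals $\int z\Phi\,dz$. Likewise $\int\Phi\,dz=S_\phi=0$.

The values $Y(t_\pm)$ give the same value of $V=y-\ln(1+y)$, so $Y(t_+)>|Y(t_-)|$. Hence $2\bar t\,'(z)=1/Y(t_+)+1/Y(t_-)<0$, and $\bar t$ decreases from $T/2-t_0$ to $t_0$. Now $\Phi$ has the sign of $\bar t-\phi$ and has integral zero. It therefore changes sign exactly once, from positive to negative, at some $z_1$. Thus $\int z\Phi\,dz=\int(z-z_1)\Phi\,dz<0$, which proves (A3).

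Next define $K$ on $[0,T/2]$ by $\dot K=-YD$ and $\int K\,dt=0$. Integration by parts gives

$$\int_0^{T/2}YPD\,dt=\int_0^{T/2}g(Y)K\,dt,\qquad \int_0^{T/2}YK\,dt=\int_0^{T/2}ZYD\,dt<0 .$$

The function $K$ decreases and then increases, so it is negative on exactly one interval, with endpoints $t_1<t_2$. We use a standard sign-change comparison for convex functions [9]. Let $\hat g$ be the linear function that agrees with $g$ at $Y(t_1)$ and $Y(t_2)$. Its slope $\hat g'$ is negative, and convexity gives $(g-\hat g)K\ge0$. Consequently

$$\int g(Y)K\,dt\ \ge\ \hat g'\int YK\,dt\ >\ 0 .$$

By (A2), $rS_*'<2S_*$. On the other hand, $rA'=r^2T>2A$ because $T$ is increasing. Hence $\Gamma'<0$, which completes (d).

### A.4. Bounds

Since $\gamma<1$, the ratio $T/r$ decreases. With $A'=rT$ and (a), this gives

$$\tfrac13r^2T<A\le\tfrac23r^3+\pi r^2 .$$

Also $S=\int_0^TZ(t+\phi)(1+Y(t))\,dt\le rT$, because $(1+Y)\,dt/T$ is a probability measure. These inequalities give $C_0>r^2/3$ and $\Gamma<3/r$.

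As $r\to\infty$, (A1) gives $T\sim2r$ and $\theta\to\pi(1-\sin\vartheta)$ for $\pi/2\le\vartheta\le3\pi/2$. So $Z/r\to1-\theta/\pi$ locally uniformly on $(0,2\pi)$. The measure $(1+Y)\,dt/T=(dt+dZ)/T$ therefore concentrates at $\theta=0$, and $S/(rT)\to1-\psi/\pi$ for each $\psi\in(0,\pi)$.

It follows that $S_*/r^2\to2$. By Sec. A.3 this ratio is strictly decreasing, so $S_*>2r^2$. The upper bound on $A$ now gives $\Gamma>3/(r+3\pi/2)$, which completes (e). ∎
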